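\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cU}{{\cal U}}
\newcommand{\qv}{\langle B\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{The Doob--Meyer decomposition under $G$-expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a canonical Doob--Meyer decomposition for $G$-supermartingales. It extends Song's predictable decomposition, whose existence we characterize. We also prove that no local linear class of compensators can provide both existence and uniqueness.
\end{abstract}

{\bf MSC-classification}: 60G48, 60G44, 60G65

\section{Introduction}

In [Song12], Song separated integrals against $d\qv_s$ from integrals against $ds$ by testing them with rapidly alternating signs. One consequence is that the splitting
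$$\int_0^t\eta_sd\qv_s=\int_0^t2G(\eta_s)ds+K_t$$
into a time integral and a nonincreasing $G$-martingale is unique. This is a Doob--Meyer decomposition of one special process. The question behind it is whether $G$-supermartingales have such a decomposition in general.

A $G$-martingale is the sum of a stochastic integral and a nonincreasing $G$-martingale ([STZ11], [Song11]). Li, Peng and Song [LPS18] showed that a $G$-supermartingale is the sum of a stochastic integral and a nonincreasing process $V$. Since $G$-martingales can themselves decrease, $V$ still contains both a martingale part and a compensator, and the problem is to separate the two. Pham and Zhang [PZ13] raised the corresponding question for $G$-submartingales.

Uniqueness is well understood. It was proved in [Song19] for compensators that are time integrals. The closest work to ours is [Song26], which defines a linear space $\cN$ of \emph{predictable} processes by an oscillation test. It proves that a decomposition
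\begin{equation}\label{pd}
V=N+K,\qquad N\in\cN,\quad K\ \mbox{a nonincreasing $G$-martingale},
\end{equation}
is unique when it exists, and it examines the limitations of two approximation schemes for existence. To our knowledge, no general existence theorem was known. We prove the following.

\begin{itemize}
\item Every continuous nonincreasing $V$ with values in $L^1_G$ has a canonical decomposition $V=A+K$. Here $K$ is a nonincreasing $G$-martingale, and $A$ is the upper envelope of $V$ and of the predictable processes that compensate $V$ from below. The decomposition is characterized by three properties and coincides with (\ref{pd}) whenever (\ref{pd}) exists. This holds in every dimension and for degenerate $G$ (Theorem 3.3 and Corollary 3.4).
\item We give a necessary and sufficient condition for (\ref{pd}) to exist (Theorem 3.8). It already fails for the $G$-supermartingale $-|B_t|$. More generally, we compute the canonical decomposition of $f(B)$ for concave Lipschitz $f$, and find that (\ref{pd}) exists exactly when $f'$ is absolutely continuous (Corollary 3.10).
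\item A different definition of predictability cannot restore existence. One explicit $G$-supermartingale has no decomposition for \emph{any} linear class of compensators that contains $t$, is stable under localization and gives uniqueness (Theorem 3.6).
\end{itemize}

In general the canonical compensator is therefore not predictable. It need not take values in $L^1_G$ either, and Remark 3.7 shows that this too is unavoidable.

The construction is a form of Perron's method. The difficulty is that a sum of $G$-submartingales need not be a $G$-submartingale, because each summand may require its own volatility. We show that the submartingales occurring in the envelope can share the time axis, each steering the volatility during a fraction of every short interval. A separation argument then produces one law that works for all of them. The idea of changing the volatility on a fraction of each short interval comes from [Song12] and [Song19].

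Section 2 fixes the setting. Section 3 contains the results and their consequences, and Section 4 proves the main theorem.

\section{Preliminaries}

Let $\Omega=C_0([0,T];R^d)$, with canonical process $B$ and canonical filtration $(\cF_t)$. Let $\Gamma$ be a nonempty compact convex set of nonnegative symmetric matrices, and put $G(a)=\frac12\max_{\gamma\in\Gamma}Tr(\gamma a)$. When $d=1$ we write $\Gamma=[\underline\sigma^2,\overline\sigma^2]$.

Denote by $\cP$ the set of laws under which $B$ is a martingale and $d\qv_t/dt\in\Gamma$. Set $\E=\sup_{P\in\cP}E_P$ and
$$\cP(s,P)=\{Q\in\cP:\ Q=P\mbox{ on }\cF_s\}.$$
Relations between processes are meant quasi-surely, that is, almost surely under every $P\in\cP$. The space $L^1_G(\Omega_t)$ is the closure of the bounded continuous $\cF_t$-measurable functions in the norm $\E|\cdot|$. For the spaces $M^p_G$ and $S^p_G$ see [P10] and [LPS18].

\head{Theorem 2.1} ([DHP11], [DNS12], [NvH13]) The set $\cP$ is convex and weakly compact, and $\E$ coincides with the $G$-expectation on $L^1_G(\Omega_T)$. For $\xi\in L^1_G(\Omega_T)$ and $P\in\cP$, the conditional $G$-expectation satisfies
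\begin{equation}\label{cond}
\E_s[\xi]=\mathop{\rm ess\,sup}_{Q\in\cP(s,P)}E_Q[\xi|\cF_s],\qquad P\mbox{-a.s.}
\end{equation}

We use some standard consequences. The space $L^1_G(\Omega_T)$ is separable, and it is stable under multiplication by its bounded elements. If $\xi$ belongs to it, then $\xi$ is integrable uniformly in $P\in\cP$, and $P\mapsto E_P[\xi]$ is weakly continuous.

The set $\cP(s,P)$ is convex and compact. It is stable under \emph{pasting}: it contains $\sum_jQ^j(\cdot\cap H_j)$ whenever $Q^j\in\cP(s,P)$ and $(H_j)$ is a finite $\cF_s$-measurable partition. Hence the family in (\ref{cond}) is directed upward, and a maximizer of $E_Q[\xi]$ over $\cP(s,P)$ attains the essential supremum.

\head{Definition 2.2} An adapted process $X$ is a $G$-martingale if $\E_s[X_t-X_s]=0$ for all $s\le t$. It is a $G$-submartingale if $\E_s[X_t-X_s]\ge0$, and a $G$-supermartingale if $\E_s[X_t-X_s]\le0$. For processes whose values are not in $L^1_G$, these conditions refer to the right side of (\ref{cond}), for every $P$, as in [NvH13].

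\head{Definition 2.3} (i) $\cV$ is the space of adapted continuous processes $V$ of finite variation with $V_0=0$, $V_t\in L^1_G(\Omega_t)$ for all $t$, and $\E\int_0^T|dV|<\infty$. The set of nonincreasing $G$-martingales in $\cV$ is denoted by $\cK$.

(ii) We write $X\preceq Y$ if $Y-X$ is nondecreasing, and $\theta\cdot X=\int_0^\cdot\theta\,dX$. For a sequence of processes, $\bigwedge$ and $\bigvee$ denote the pathwise infimum and supremum of the corresponding Stieltjes measures.

(iii) $\Theta_0$ is the set of step processes $\sum_i\xi_i1_{]t_i,t_{i+1}]}$ with $\xi_i\in L^1_G(\Omega_{t_i})$ and $0\le\xi_i\le1$. For $X\in\cV$, put
$$\|\theta\|_X=\E\Big[\int_0^T|\theta_t|\,|dX_t|\Big],$$
and write $\|\theta\|_{dt}$ when $X_t=t$. Let $\Theta(X)$ be the set of progressively measurable $[0,1]$-valued processes that are $\|\cdot\|_X$-limits of elements of $\Theta_0$.

\medskip
If $\theta\in\Theta(X)$, then $\theta\cdot X\in\cV$. Moreover $\phi\theta$ and $(n\theta)\wedge1$ belong to $\Theta(X)$ for $\phi\in\Theta_0$ and $n\ge1$.

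A continuous submartingale of finite variation is nondecreasing. So for $X\in\cV$ and $P\in\cP$,
\begin{equation}\label{mon}
E_P\int_s^T\phi\,dX\ge0\ \ \forall\phi\in\Theta_0
\ \Longleftrightarrow\ X\mbox{ is nondecreasing on }[s,T],\ P\mbox{-a.s.}
\end{equation}
In particular, the $G$-supermartingales in $\cV$ are exactly its nonincreasing elements. For $\eta\in M^1_G$, the process
$$K(\eta)=\int_0^\cdot Tr(\eta_sd\qv_s)-\int_0^\cdot2G(\eta_s)ds$$
belongs to $\cK$ ([P10]).

\head{Definition 2.4} ([Song26], Proposition 3.1 and Definition 3.2) For $k\ge1$ and $\lambda\in[0,1]$ let
$$J_{k,\lambda}=\bigcup_{i=0}^{k-1}\Big]\frac{iT}k,\frac{(i+\lambda)T}k\Big].$$
A process $N\in\cV$ is \emph{predictable}, written $N\in\cN$, if for all $t$ and $\lambda$,
\begin{equation}\label{avg}
\lim_{k\to\infty}\E\Big|\int_0^t(1_{J_{k,\lambda}}-\lambda)\,dN\Big|=0.
\end{equation}

The space $\cN$ is linear, stable under $N\mapsto\phi\cdot N$ for $\phi\in\Theta_0$, and closed in the norm $\E\int_0^T|dN|$. It contains $\int_0^\cdot\ell_sds$ for every $\ell\in M^1_G$.

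The next result is used only to pass from finite variation processes to general supermartingales.

\head{Theorem 2.5} ([LPS18]) Let $d=1$ and $\underline\sigma>0$, and let $Y\in S^p_G(0,T)$, $p>2$, be a $G$-supermartingale. Then $Y=Y_0+\int_0^\cdot Z\,dB+V$ for a unique $Z\in M^2_G(0,T)$ and a unique nonincreasing $V\in\cV$.

\section{Main results}

We begin with a description of $G$-submartingales in terms of laws. Part (i) is a compactness argument of a standard kind.

\head{Proposition 3.1} (i) A process $U\in\cV$ is a $G$-submartingale if and only if, for every $s$ and $P\in\cP$, there is $Q\in\cP(s,P)$ under which $U$ is nondecreasing on $[s,T]$.

(ii) Let $U\in\cV$ be a $G$-submartingale and let $P\in\cP$. Given $0=t_0<\dots<t_n=T$ and $H_i\in\cF_{t_i}$, let $I(\omega)$ be the union of the intervals $]t_i,t_{i+1}]$ with $\omega\in H_i$. Then there is $Q\in\cP$ such that $dU\ge0$ on $I$, $Q$-a.s., and
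$$W_2(P,Q)^2\le C\,E_Q[|I|].$$
Here $W_2$ is the Wasserstein distance for the uniform norm, $|I|$ is the Lebesgue measure of $I$, and $C$ depends only on $\Gamma$.

{\bf Proof.} (i) Sufficiency follows from (\ref{cond}). For necessity, take $s=u_0<\dots<u_n=T$ and $Q^0=P$. Choose successively $Q^{i+1}\in\cP(u_i,Q^i)$ maximizing the expectation of $U_{u_{i+1}}$. Under $Q^n$ we have
$$E[U_{u_{i+1}}|\cF_{u_i}]=\E_{u_i}[U_{u_{i+1}}]\ge U_{u_i}\quad\mbox{for all }i.$$
Hence the closed sets $\{Q\in\cP(s,P):E_Q\int_s^T\phi\,dU\ge0\}$, $\phi\in\Theta_0$, have the finite intersection property. By (\ref{mon}), any point in their intersection has the required property.

(ii) Take a process $B'$ with law $P$, and independent uniform random variables, one for each interval. We build a process $X$ interval by interval.

Suppose $X$ is defined up to $t_i$. Continuing it with the increments of $B'$ gives a law $Q^i\in\cP$. By (i), choose $Q'\in\cP(t_i,Q^i)$ under which $U$ is nondecreasing after $t_i$. If $X\in H_i$, use the $i$-th uniform variable to draw the increments of $X$ on $]t_i,t_{i+1}]$ from the regular conditional law of $Q'$ given $\cF_{t_i}$, evaluated at $X$. Otherwise use the increments of $B'$.

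Both $X$ and $B'$ are martingales in their joint filtration, with covariance rates in $\Gamma$. So the law $Q$ of $X$ belongs to $\cP$. On $H_i$ it agrees with $Q'$ up to time $t_{i+1}$, which gives $dU\ge0$ on $I$. The martingale $X-B'$ moves only on $I(X)$, and Doob's inequality yields $E\sup_t|X_t-B'_t|^2\le C\,E[|I(X)|]$. $\Box$

\head{Definition 3.2} Let $V\in\cV$. A \emph{pair} for $V$ is a couple $(N,\theta)$ with $N\in\cN$ and $\theta\in\Theta(V-N)$. It is a \emph{lower pair} if $\theta\cdot(V-N)$ is a $G$-submartingale. We set
$$\cU(V)=\{\theta\cdot(V-N):\ (N,\theta)\mbox{ is a lower pair}\}.$$

For a lower pair, $N$ compensates $V$ from below on the set $\{\theta>0\}$. We call $V$ \emph{dominated} if $V\preceq N^0$ for some $N^0\in\cN$. Every $G$-supermartingale in $\cV$ is dominated. So is every process with a decomposition (\ref{pd}), and every process in $\cV$ with a deterministic Lipschitz constant in time.

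The following is our main theorem. It is proved in Section 4.

\head{Theorem 3.3} Let $V\in\cV$ be dominated. There is exactly one decomposition $V=A+K$ into adapted continuous processes of finite variation, starting from zero, with the following properties.

(i) $K$ is a nonincreasing $G$-martingale.

(ii) There is a sequence of pairs $(N^n,\theta^n)$ such that
$$A=\bigvee_n\big(\theta^n\cdot N^n+(1-\theta^n)\cdot V\big).$$

(iii) $\theta\cdot N\preceq\theta\cdot A$ for every lower pair $(N,\theta)$.

\noindent This decomposition also has the following properties.

(iv) $K\preceq U$ for every $U\in\cU(V)$, and $K$ is the infimum of a sequence in $\cU(V)$.

(v) $V\preceq A\preceq N^0$ for every $N^0\in\cN$ with $V\preceq N^0$.

(vi) For every $s$ and $P\in\cP$ there is $Q\in\cP(s,P)$ under which $K$ is constant on $[s,T]$.

(vii) Each $A_t$ is an increasing limit of elements of $L^1_G(\Omega_t)$.

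\medskip
We call $A$ the \emph{compensator} of $V$.

\head{Corollary 3.4} Let $V\in\cV$ be dominated, with compensator $A$.

(i) $V$ is a $G$-supermartingale if and only if $A$ is nonincreasing. It is a $G$-submartingale if and only if $A$ is nondecreasing, and a $G$-martingale if and only if $A=0$.

(ii) If $V=N+L$ with $N\in\cN$ and $L\in\cK$, then $A=N$ and $K=L$.

{\bf Proof.} (i) The first equivalence follows from Theorem 3.3(v). If $V$ is a $G$-submartingale, then $(0,1)$ is a lower pair, so $0\preceq A$. Conversely, if $0\preceq A$, then $K\preceq V$ and $\E_s[V_t-V_s]\ge\E_s[K_t-K_s]=0$. The third equivalence combines the first two.

(ii) The pair $(N,1)$ is lower and $V\preceq N$. Hence $N\preceq A\preceq N$. $\Box$

\medskip
Part (ii) recovers the uniqueness of (\ref{pd}) proved in [Song26], now for arbitrary $\Gamma$. In particular $\cN\cap\cK=\{0\}$.

\head{Corollary 3.5} (Doob--Meyer decomposition) (i) Every $G$-supermartingale $Y$ as in Theorem 2.5 has a canonical decomposition
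$$Y=M+A,\qquad M=Y_0+\int_0^\cdot Z\,dB+K.$$
Here $M$ is a $G$-martingale, and $A$ is the continuous nonincreasing compensator of $V=Y-Y_0-\int Z\,dB$.

(ii) Let $Y=Y_0+\int Z\,dB+V$ be a $G$-submartingale, with $Z\in M^2_G$ and $V\in\cV$. Then $Y$ is the sum of a $G$-martingale and a continuous nondecreasing process. If $V$ is dominated, the latter can be taken to be the compensator of $V$.

{\bf Proof.} The stochastic integral is a martingale under every $P\in\cP$. So (i), and (ii) for dominated $V$, follow from Theorem 3.3 and Corollary 3.4. For general $V$ in (ii), use the Jordan decomposition $V=V^+-V^-$. Proposition 3.1(i) gives laws in $\cP(s,P)$ under which $V^-$ is constant after $s$. Hence $-V^-$ is a $G$-martingale. $\Box$

\medskip
We next show that the envelope in Theorem 3.3 cannot be replaced by membership in a linear space. In Theorem 3.6 and Remark 3.7 we take $d=1$ and $0\le\underline\sigma<\overline\sigma$, and put
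$$v=\frac{\overline\sigma^2+\underline\sigma^2}2,\qquad
c=\frac{\overline\sigma^2-\underline\sigma^2}2,\qquad
x_t=\qv_t-vt,\qquad m_t=\max_{s\le t}x_s.$$
The paths of $x$ and $m$ are $c$-Lipschitz, and both processes belong to $\cV$.

\head{Theorem 3.6} Let $\cN'$ be any linear space of adapted continuous processes of finite variation starting from zero, not necessarily contained in $\cV$. Assume that

(a) $\cN'$ contains the process $t$, and $\phi\cdot N\in\cN'$ for all $N\in\cN'$ and $\phi\in\Theta_0$;

(b) the only nonincreasing $G$-martingale in $\cN'$ is zero.

\noindent Then the $G$-supermartingale $m_t-ct$ is not the sum of an element of $\cN'$ and a nonincreasing $G$-martingale.

\medskip
Condition (b) is necessary for uniqueness of the decomposition. The theorem applies in particular to $\cN'=\cN$.

{\bf Proof.} Suppose there is such a decomposition. By (a) we may write $m=N+K$, with $N\in\cN'$ and $K$ a nonincreasing $G$-martingale. For $u<w$ put
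$$\phi=\big(1\wedge(m_u-x_u-c(w-u))^+\big)\,1_{]u,w]}\in\Theta_0.$$
Where the coefficient is positive, $x$ cannot reach its running maximum by time $w$. So $\phi\cdot m=0$, and $\phi\cdot K=-\phi\cdot N\in\cN'$. Since $K\preceq\phi\cdot K\preceq0$, the process $\phi\cdot K$ is a nonincreasing $G$-martingale. By (b) it vanishes.

Letting $u$ and $w$ run through a countable dense set, we see that $dK$ is carried by $\{t:x_t=m_t\}$. The same is true of $dm$. Thus $-N=K-m$ is nonincreasing and moves only on this set.

Given $s$ and $P$, continue after time $s$ with the constant variance $\underline\sigma^2$. Then $x$ is strictly decreasing after $s$, so $x_t<m_t$ for $t>s$, and $N$ is constant on $[s,T]$. Hence $-N$ is a nonincreasing $G$-martingale, and (b) gives $N=0$. It follows that $m=K$ is nonincreasing. But $m_T=cT>0$ under the constant variance $\overline\sigma^2$, a contradiction. $\Box$

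\head{Remark 3.7} No decomposition with the sign property of Corollary 3.4(i) can stay within $L^1_G$. Consider $V=-|x|$. It is dominated by $ct$. It is a $G$-submartingale, because the variance $v$ keeps it constant. Suppose that $V=A+K$, with $A$ nondecreasing and $K\in\cK$.

By Proposition 3.1(i), $K\equiv0$ under some law in $\cP$. Under that law $-|x|$ is nondecreasing, so $x\equiv0$. The law is therefore $P_0$, that of Brownian motion with variance $v$, and $E_{P_0}[K_T]=0$.

Let $P_k$ be the law with variance $\overline\sigma^2$ on $J_{k,1/2}$ and $\underline\sigma^2$ elsewhere. Under $P_k$ we have $dK\le dV=-c\,dt$ on $J_{k,1/2}$, so $K_T\le-cT/2$. Since $P_k\to P_0$ weakly, this contradicts $K_T\in L^1_G$. $\Box$

\medskip
We return to general $\Gamma$ and determine when the compensator is predictable. The criterion can be checked one law at a time.

\head{Theorem 3.8} Let $V\in\cV$ be dominated, with compensator $A$. The following are equivalent.

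(a) $V=N+L$ for some $N\in\cN$ and $L\in\cK$.

(b) $A\in\cN$.

(c) For every $P\in\cP$ and $\varepsilon>0$ there are $N^-,N^+\in\cN$ such that $V-N^-$ is a $G$-submartingale, $V-N^+$ is a $G$-supermartingale, and
$$E_P[N^+_T-N^-_T]\le\varepsilon.$$

\noindent If the processes $N^+$ in (c) can be chosen as time integrals of elements of $M^1_G$, then $A=\int_0^\cdot\ell_sds$ for some $\ell\in M^1_G$.

{\bf Proof.} Clearly (b) implies (a), and (a) implies (c) with $N^\pm=N$.

Assume (c). Let ${\cal C}$ be the convex set of all $(N^-,N^+)\in\cN^2$ with $N^-\preceq A\preceq N^+$. By Theorem 3.3(iii) and (v), it contains the couples in (c). The function $E_P[N^+_T-N^-_T]$ is affine in $(N^-,N^+)$, and affine and continuous in $P$ on the compact convex set $\cP$. The minimax theorem [Fan53] gives
$$\inf_{\cal C}\E[N^+_T-N^-_T]=\max_{P\in\cP}\inf_{\cal C}E_P[N^+_T-N^-_T]=0.$$
Since $\int_0^T|d(N^+-A)|\le N^+_T-N^-_T$, the process $A$ is a limit of processes $N^+$ in the norm $\E\int_0^T|d\cdot|$. Hence $A\in\cN$.

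For the last assertion, keep in ${\cal C}$ only the couples in which $N^+$ is such a time integral. The densities of the approximating processes then form a Cauchy sequence in $M^1_G$. $\Box$

\medskip
The compensator can also be computed in cases where it is not predictable. Call $S\in\cV$ \emph{singular} if there are $\vartheta^n\in\Theta_0$ with
$$\|\vartheta^n\|_{dt}+\|1-\vartheta^n\|_S\to0.$$

\head{Proposition 3.9} Let $V=\int_0^\cdot\ell_sds+K(\eta)+S$, where $\ell,\eta\in M^1_G$ and $S\in\cV$ is nonincreasing and singular. Then $K=K(\eta)$ and $A=\int_0^\cdot\ell_sds+S$.

{\bf Proof.} Put $N=\int_0^\cdot\ell_sds$ and $X=V-N=K(\eta)+S$. Then $V\preceq N$. Passing to a subsequence, we may assume that the numbers $\|\vartheta^n\|_{dt}+\|1-\vartheta^n\|_S$ are summable.

The process $\theta=1-\limsup_n\vartheta^n$ equals $1$ $dt$-a.e.\ and equals $0$ $dS$-a.e. Also
$$\|\theta-(1-\vartheta^n)\|_X\le C\,\E\int_0^T\vartheta^n_t|\eta_t|dt+\|1-\vartheta^n\|_S\to0,$$
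as one sees by approximating $\eta$ with bounded processes. So $\theta\in\Theta(X)$, and $\theta\cdot X=K(\eta)$ belongs to $\cU(V)$. Thus $K\preceq K(\eta)$.

Conversely, let $U\in\cU(V)$ and $P\in\cP$. By Theorem 3.3(iv) and (v), $X\preceq U$. Apply Proposition 3.1(ii) with $I_n=\{\vartheta^n>1/2\}$. Since $\E|I_n|\le2\|\vartheta^n\|_{dt}$, we obtain laws $Q_n\to P$. Under $Q_n$ we have $dU\ge0\ge dK(\eta)$ on $I_n$, and $dU\ge dK(\eta)+dS$ elsewhere. For $\phi\in\Theta_0$ it follows that
$$E_P\int_0^T\phi\,d(U-K(\eta))=\lim_nE_{Q_n}\int_0^T\phi\,d(U-K(\eta))\ge-2\lim_n\|1-\vartheta^n\|_S=0.$$
By (\ref{mon}), $K(\eta)\preceq U$. Theorem 3.3(iv) now gives $K(\eta)\preceq K$. $\Box$

\head{Corollary 3.10} Let $d=1$ and $0<\underline\sigma<\overline\sigma$. Let $f$ be concave and Lipschitz, with Lebesgue decomposition $f''=g(y)dy-\mu(dy)$. Denote by $L^y$ the local time of $B$ at $y$. In the decomposition of the $G$-supermartingale $f(B)$,
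$$K=K\big(\tfrac12g(B)\big),\qquad A_t=\int_0^tG(g(B_s))ds-\frac12\int L^y_t\,\mu(dy).$$
A decomposition (\ref{pd}) exists if and only if $\mu=0$. In particular, none exists for $-|B|$.

{\bf Proof.} By the It\^o--Tanaka formula under each $P$, the process $V$ of Theorem 2.5 is $\frac12\int L^yf''(dy)$. Tanaka's formula gives $E_P[L^y_T]\le\overline\sigma\sqrt T$. Put $S=-\frac12\int L^y\mu(dy)$. The occupation formula then yields, for Borel $\psi$,
$$\|\psi(B)\|_{dt}\le C\int|\psi|\,dy,\qquad\|\psi(B)\|_S\le C\int|\psi|\,d\mu.$$
The first bound shows that $g(B)\in M^1_G$. Consequently $S\in\cV$.

Choose a Lipschitz function $\psi:R\to[0,1]$ for which $\int\psi\,dy+\int(1-\psi)d\mu$ is small. The step processes $\sum_i\psi(B_{t_i})1_{]t_i,t_{i+1}]}$ approximate $\psi(B)$ in both seminorms, since $S_T$ is uniformly integrable. So $S$ is singular, and Proposition 3.9 gives the formulas.

By Theorem 3.8, a decomposition (\ref{pd}) exists if and only if $S\in\cN$. Let $p_r$ be the centered Gaussian density with variance $r$, and put $h(r)=\int p_r(y)\mu(dy)\le Cr^{-1/2}$. Under the law $P_k$ of Remark 3.7, $\qv$ is a deterministic function $q_k$, and $E_{P_k}[S_t]=-\frac12\int_0^{q_k(t)}h(r)dr$. Since $q_k(t)\to vt$ and $q_k(t)\ge\underline\sigma^2t$,
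$$E_{P_k}\int_0^T\big(1_{J_{k,1/2}}-\tfrac12\big)dS\ \longrightarrow\ -\frac{\overline\sigma^2-\underline\sigma^2}8\int_0^Th(vt)dt.$$
The limit vanishes only if $\mu=0$. $\Box$

\section{Proof of Theorem 3.3}

The proof rests on two lemmas. Throughout, $V\in\cV$ and $\cU=\cU(V)$.

By Proposition 3.1(i), if $(N,\theta)$ is a lower pair, then so are $(N,\phi\theta)$ for $\phi\in\Theta_0$ and $(N,(n\theta)\wedge1)$ for $n\ge1$. Indeed, the corresponding processes are nondecreasing wherever $\theta\cdot(V-N)$ is. Note also that $0\in\cU$.

The first lemma bounds $\cU$ from below. It refines the perturbation arguments of [Song19] and [Song26]. We do not need the perturbed laws to converge for fixed $\lambda$, so the reference law need not have interior volatility.

\head{Lemma 4.1} If $V\preceq N^0\in\cN$, then $V-N^0\preceq U$ for every $U\in\cU$.

{\bf Proof.} Write $U=\theta\cdot X$ with $X=V-N$. The process $R=N^0-V$ is nondecreasing, and $D=X+R=N^0-N$ is predictable. We must show that $U+R$ is nondecreasing.

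Fix $P\in\cP$, $\phi\in\Theta_0$ and $\lambda\in]0,1[$. Proposition 3.1(ii) gives laws $Q_{k,\lambda}\in\cP$ under which $dU\ge0$ on $J_{k,\lambda}$, with
$$W_2(P,Q_{k,\lambda})^2\le C\lambda T.$$
Let $\vartheta\in\Theta_0$ and put $e=\int_0^T|\vartheta-\theta|\,|dX|$. Under $Q_{k,\lambda}$,
$$\int_{J_{k,\lambda}}\phi\vartheta\,dD\ \ge\ \int_{J_{k,\lambda}}\phi\vartheta\,dX\ \ge\ \int_{J_{k,\lambda}}\phi\,dU-e\ \ge\ -e.$$
Applying (\ref{avg}) to the predictable process $(\phi\vartheta)\cdot D$, we obtain
$$\lambda\liminf_{k\to\infty}E_{Q_{k,\lambda}}\int_0^T\phi\vartheta\,dD\ge-\|\vartheta-\theta\|_X.$$
Since $\vartheta\le1$ and $R$ is nondecreasing,
$$\int_0^T\phi\vartheta\,dD\le\int_0^T\phi\,d(U+R)+e.$$
Therefore
$$\liminf_{k\to\infty}E_{Q_{k,\lambda}}\int_0^T\phi\,d(U+R)\ge-(1+\lambda^{-1})\|\vartheta-\theta\|_X.$$
The left side does not depend on $\vartheta$, so it is nonnegative.

For each $\lambda$ choose $k(\lambda)$ for which the expectation on the left is at least $-\lambda$. As $\lambda\to0$, the laws $Q_{k(\lambda),\lambda}$ converge weakly to $P$. Since $\int_0^T\phi\,d(U+R)\in L^1_G$, its expectation under $P$ is nonnegative. The claim follows from (\ref{mon}). $\Box$

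\medskip
The second lemma is the time-sharing argument.

\head{Lemma 4.2} Let $U^1,\dots,U^n\in\cU$. For every $s$ and $P\in\cP$,
$$\sup_{Q\in\cP(s,P)}E_Q\Big[\sum_{j=1}^n(U^j_T-U^j_s)\Big]\ge0.$$

{\bf Proof.} Write $U^j=\theta^j\cdot X^j$ with $X^j=V-N^j$, and fix $\varepsilon\in]0,1[$.

1. We first discretize the weights. Choose $\vartheta^j\in\Theta_0$ with $\|\vartheta^j-\theta^j\|_{X^j}\le\varepsilon^2$, and put $\rho^j=\varepsilon\lfloor\vartheta^j/\varepsilon\rfloor$. These are adapted step processes taking finitely many values. On $\{\rho^j>0,\ \theta^j=0\}$ we have $|\vartheta^j-\theta^j|\ge\varepsilon$. Hence
\begin{equation}\label{round}
\|\rho^j-\theta^j\|_{X^j}\le\varepsilon^2+\varepsilon\|1\|_{X^j},\qquad
\big\|1_{\{\rho^j>0,\ \theta^j=0\}}\big\|_{X^j}\le\varepsilon.
\end{equation}

2. Next we divide time among the indices. Let $\rho=\sum_j\rho^j\le n$. On $\{\rho>0\}$ put $\Lambda^0=0$ and $\Lambda^j=(\rho^1+\dots+\rho^j)/\rho$. Define
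$$I^j_k=\big\{t\in]s,T]:\ \rho_t>0,\ \ t\in J_{k,\Lambda^j_t}\setminus J_{k,\Lambda^{j-1}_t}\big\}.$$
For each $k$, these sets partition $\{t\in]s,T]:\rho_t>0\}$. Moreover $\rho^j>0$ on $I^j_k$.

The vector $(\rho^1,\dots,\rho^n)$ is constant in time on each of finitely many deterministic intervals, and it takes finitely many values. Apply (\ref{avg}) for each interval and each value. Since $\rho(\Lambda^j-\Lambda^{j-1})=\rho^j$, we get
$$\lim_{k\to\infty}\E\Big|\int_{I^j_k}\rho\,dN^j-\int_s^T\rho^jdN^j\Big|=0.$$
The terms involving $V$ need no averaging, because
$$\sum_j\int_{I^j_k}\rho\,dV=\int_s^T\rho\,dV=\sum_j\int_s^T\rho^jdV.$$
Subtracting gives
\begin{equation}\label{share}
\lim_{k\to\infty}\E\Big|\sum_j\int_{I^j_k}\rho\,dX^j-\sum_j\int_s^T\rho^jdX^j\Big|=0.
\end{equation}

3. For each $k$ we construct $Q_k\in\cP(s,P)$ such that
\begin{equation}\label{good}
dU^j\ge0\ \mbox{ on }I^j_k\ \mbox{ for all }j,\qquad Q_k\mbox{-a.s.}
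\end{equation}
There is a deterministic partition $s=u_0<\dots<u_l=T$ with the following property. Each interval $]u_i,u_{i+1}]$ is contained in one of the sets $I^j_k$ or is disjoint from all of them, and the case that occurs is determined by $\cF_{u_i}$.

Start with the law $P$, and suppose that a law $Q$ has been constructed up to $u_i$. By Proposition 3.1(i), choose for each $j$ a law in $\cP(u_i,Q)$ under which $U^j$ is nondecreasing after $u_i$. Paste these laws along the events $\{]u_i,u_{i+1}]\subset I^j_k\}$, and keep $Q$ on the remaining event. This does not change the law on $\cF_{u_i}$. After $l$ steps we obtain (\ref{good}).

4. By (\ref{good}), $dX^j\ge0$ on $I^j_k\cap\{\theta^j>0\}$ under $Q_k$. The rest of $I^j_k$ lies in $\{\rho^j>0,\ \theta^j=0\}$. So the second estimate in (\ref{round}) gives
$$E_{Q_k}\sum_j\int_{I^j_k}\rho\,dX^j\ge-n^2\varepsilon.$$
Combining this with (\ref{share}) and the first estimate in (\ref{round}), we find
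$$\liminf_{k\to\infty}E_{Q_k}\Big[\sum_j(U^j_T-U^j_s)\Big]\ge-n^2\varepsilon-\sum_j\big(\varepsilon^2+\varepsilon\|1\|_{X^j}\big).$$
Letting $\varepsilon\to0$ finishes the proof. $\Box$

\head{Proof of Theorem 3.3.} Let $V\preceq N^0\in\cN$.

1. \emph{Construction.} Since $L^1_G(\Omega_T)$ is separable, $\cU$ contains a sequence $U^n=\theta^n\cdot(V-N^n)$ that is dense in $\cU$ for convergence in $L^1_G$ at all times in ${\mathbb T}=T{\mathbb Q}\cap[0,T]$. We include the zero process in this sequence. Define
$$K=\bigwedge_nU^n,\qquad A=V-K.$$
By Lemma 4.1,
$$V-N^0\preceq K\preceq0.$$
So $K$ is finite, continuous and nonincreasing. The definition of $K$ does not involve $N^0$, so (v) holds. Property (ii) is the definition of $A$.

For $u<w$ in ${\mathbb T}$, the inequalities $K_w-K_u\le U^n_w-U^n_u$ pass to $L^1(P)$-limits. Hence $K\preceq U$ for every $U\in\cU$, which proves (iv).

Borel sets can be approximated in any finite measure by finite unions of intervals. Therefore
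$$K_t=\inf\sum_i\big(U^{n_i}_{t_{i+1}\wedge t}-U^{n_i}_{t_i\wedge t}\big),$$
where the infimum runs over all finite partitions of $[0,T]$ with points in ${\mathbb T}$ and all choices of indices $n_i$. This is a countable infimum of elements of $L^1_G(\Omega_t)$. Thus $K$ is adapted, and (vii) holds.

2. \emph{Comparison.} Let $(N,\theta)$ be a lower pair. By (iv),
$$K\preceq((n\theta)\wedge1)\cdot(V-N)\quad\mbox{for every }n.$$
Letting $n\to\infty$ gives $K\preceq1_{\{\theta>0\}}\cdot(V-N)$. Integrating $\theta$ against both sides, we get $\theta\cdot K\preceq\theta\cdot(V-N)$. This is (iii).

3. \emph{The martingale property.} Fix $s$ and $P\in\cP$. For any finite family $W^1,\dots,W^n\in\cU$, consider the compact convex set
$${\cal Y}=\big\{(E_Q[W^j_T-W^j_s])_{j\le n}:\ Q\in\cP(s,P)\big\}\subset R^n.$$
If ${\cal Y}$ were disjoint from $[0,\infty[^n$, separation would give $b\in[0,1]^n$ with
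$$\max_{y\in{\cal Y}}\sum_jb_jy_j<0.$$
This contradicts Lemma 4.2, applied to the processes $b_jW^j\in\cU$. So the closed sets
$$\{Q\in\cP(s,P):\ E_Q[U_T-U_s]\ge0\},\qquad U\in\cU,$$
have the finite intersection property. Let $Q$ belong to all of them.

The family $\cU$ is stable under $U\mapsto\phi\cdot U$ for $\phi\in\Theta_0$. By (\ref{mon}), every $U\in\cU$ is therefore nondecreasing on $[s,T]$ under $Q$. The same is then true of the countable infimum $K$. Since $K$ is also nonincreasing, it is constant on $[s,T]$ under $Q$. This proves (vi), and (i) follows from (\ref{cond}).

4. \emph{Uniqueness.} Let $V=A'+K'$ satisfy (i)--(iii). For a lower pair $(N,\theta)$, properties (i) and (iii) give
$$K'\preceq\theta\cdot K'\preceq\theta\cdot(V-N).$$
Hence $K'\preceq K$.

By (ii), $K'$ is the infimum of a sequence of processes $U=\theta\cdot(V-N)$ associated with pairs. Each of them satisfies $K'\preceq U$, so by (i),
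$$\E_s[U_t-U_s]\ge\E_s[K'_t-K'_s]=0\qquad\mbox{for }s\le t.$$
These processes therefore belong to $\cU$, and (iv) gives $K\preceq K'$. Thus $K'=K$ and $A'=A$. $\Box$

\end{document}
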